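\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,bbm,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
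\DeclareMathOperator{\mSpec}{maxSpec}

\begin{document}

\title[Discriminant ideals with and without the Chevalley property]{Discriminant ideals of Cayley-Hamilton Hopf algebras with and without the Chevalley property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(H,C,\tr)$ be an affine Cayley-Hamilton Hopf algebra over an algebraically closed field of characteristic zero. For $g$ in the algebraic group $G=\mSpec C$, let $\Sd(g)$ be the sum of the squared dimensions of the irreducible modules with central character $g$. Let $s$ be the dimension of the largest semisimple Hopf quotient of the identity fiber algebra. With no further hypothesis, we prove that $\Sd/s$ is an integer-valued submultiplicative function on $G$. Hence the level $\ell$ of the lowest discriminant ideal satisfies $\sqrt{s\Sd(e)}\leq \ell-1\leq \Sd(e)$. The exponent $1/2$ is optimal.

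When the identity fiber algebra has the Chevalley property, the two bounds agree, and theorems of Huang-Mi-Qi-Wu and Huang-Qi-Wu-Zhu follow. In this case we prove that the lowest discriminant ideal is itself a Hopf ideal, and that its zero locus consists of finitely many winding orbits. The subgroups $N$ of $G$ which arise as such zero loci are exactly those with $G/N$ quasi-affine. Without the Chevalley property, the zero locus need not contain the identity, and it can be isomorphic to any non-empty affine variety.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero. Many quantum groups at roots of unity are affine Hopf algebras $H$ which are finitely generated as modules over a central Hopf subalgebra $C$. Huang-Mi-Qi-Wu \cite[Thm. 0.1]{HMQW} showed that each such pair carries a trace making it a \textit{Cayley-Hamilton Hopf algebra} $(H,C,\tr)$, as defined in \cite{DPRR}. We identify the affine algebraic group $G\coloneqq\mSpec C$ with the group of characters of $C$, and write $e$ for its identity. Every irreducible $H$-module is a module over one of the \textit{fiber algebras} $H_g\coloneqq H/(\Ker g)H$, $g\in G$. These have a common finite dimension $d$, and the \textit{identity fiber algebra} $H_e$ is a Hopf algebra.

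The \textit{discriminant ideals} $D_k$ and the \textit{modified discriminant ideals} $MD_k$ of $(H,C,\tr)$ are ideals of $C$ which detect the size of the irreducible modules. Brown-Yakimov \cite[Thm. 4.1 (b)]{BY} proved that their zero loci are
\begin{equation}\label{eq-BY}
\VV_k\coloneqq\VV(D_k)=\VV(MD_k)=\{g\in G\mid \Sd(g)<k\},
\end{equation}
where $\Sd(g)\coloneqq\sum_{[W]\in\Irr(H_g)}(\dim W)^2$ is the \textit{square dimension function}. Let $\ell$ be the least integer with $\VV_\ell\neq\varnothing$, so that $\ell-1=\min\Sd$. The ideal $D_\ell$ is the \textit{lowest discriminant ideal}, and $\ell$ is its \textit{level}.

Mi-Wu-Yakimov \cite{MWY} posed the problem of describing $\VV_\ell$, and treated the case where $H_e$ is basic. Huang-Mi-Qi-Wu assumed only that $H_e$ has the \textit{Chevalley property}, that is, tensor products of irreducible $H_e$-modules are completely reducible. They proved \cite[Thms. 0.2 and 0.3]{HMQW} that then $\ell=\Sd(e)+1$, and that $\VV_\ell$ contains the subgroup
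$$\II\coloneqq\{g\in G\mid H_g\text{ has a $1$-dimensional module}\},$$
which is the orbit of $e$ under the winding automorphisms. Under the same hypothesis, Huang-Qi-Wu-Zhu \cite[Thm. 0.4]{HQWZ} showed that $\VV_\ell$ is a closed subgroup of $G$. These results leave the following problem open.

\medskip
\noindent\textbf{Problem.} What remains true when $H_e$ is arbitrary? When $H_e$ has the Chevalley property, what is the ideal $D_\ell$ itself, and which subgroups occur as $\VV_\ell$?
\medskip

Our first result needs no hypothesis on $H_e$ and applies to every level. The Hopf algebra $H_e$ has a largest semisimple Hopf quotient (see \S\ref{sec-ss}), whose dimension we denote by $s$. One has $s=\Sd(e)$ exactly when $H_e$ has the Chevalley property.

\begin{theorem}[Theorem \ref{thm-submult} and Corollary \ref{cor-level}]\label{intro-A}
Let $(H,C,\tr)$ be any affine Cayley-Hamilton Hopf algebra.
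\begin{itemize}
\item[(1)] For all $g,h\in G$, the integer $s$ divides $\Sd(g)$, and
$$s\cdot\Sd(gh)\leq \Sd(g)\Sd(h).$$
\item[(2)] For all positive integers $a,b$, one has $\VV_{as+1}=\VV_{as+2}=\cdots=\VV_{(a+1)s}$ and
$$\VV_{as+1}\cdot\VV_{bs+1}\subseteq\VV_{abs+1}.$$
\item[(3)] The level $\ell$ satisfies $\ell\equiv1\pmod s$ and
$$\sqrt{s\Sd(e)}\leq \ell-1\leq\Sd(e).$$
Moreover, $\ell=s+1$ if and only if $H_e$ has the Chevalley property.
\end{itemize}
\end{theorem}

If $s=\Sd(e)$, then (3) gives the results of \cite{HMQW} quoted above, and the case $a=b=1$ of (2) gives the subgroup theorem of \cite{HQWZ}. For arbitrary $H_e$, the earlier bound was that $\ell$ exceeds the integral order of $H$ \cite[Thm. B (d)]{MWY}. That order divides the number of characters of $H_e$, which in turn divides $s$. The proof of Theorem \ref{intro-A} takes place in the finite dual $H^\circ$, where we multiply the coradicals of the coalgebras $H_g^*$.

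Our second result determines the lowest discriminant ideal in the setting of \cite{HMQW}. It also shows that the inclusion $\II\subseteq\VV_\ell$ is an equality up to finite index.

\begin{theorem}[Proposition \ref{prop-div} and Theorem \ref{thm-Hopfideal}]\label{intro-B}
Suppose that $H_e$ has the Chevalley property.
\begin{itemize}
\item[(1)] For every $g\in G$, $\Sd(e)$ divides $\Sd(g)$, and $\Sd(g)$ divides $d$.
\item[(2)] $D_\ell=MD_\ell$, and this is a radical Hopf ideal of $C$. It does not depend on the choice of the Cayley-Hamilton trace.
\item[(3)] $\II$ has finite index in $\VV_\ell$, and $\dim\VV_\ell=\dim H^+/(H^+)^2$, where $H^+=\Ker\varepsilon$.
\end{itemize}
\end{theorem}

In \cite[Thm. 0.4]{HQWZ}, Hopf quotients of $H$ are formed from $\sqrt{D_\ell}$. By (2), no radical needs to be taken. Part (3), combined with Meir's moduli space of Galois objects \cite{Meir}, leads to a complete list of the subgroups that occur.

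\begin{theorem}[Theorem \ref{thm-class}]\label{intro-C}
Let $G$ be an affine algebraic group and $N$ a subset of $G$. The following are equivalent.
\begin{itemize}
\item[(i)] $N=\VV_\ell$ for some affine Cayley-Hamilton Hopf algebra $(H,\OO(G),\tr)$ whose identity fiber algebra has the Chevalley property;
\item[(ii)] $N=\VV_\ell$ for some such triple whose identity fiber algebra is basic;
\item[(iii)] $N$ is a closed subgroup of $G$, and $G/N$ is quasi-affine.
\end{itemize}
\end{theorem}

For instance, a proper parabolic subgroup of a connected group never occurs.

One would like to delete the Chevalley hypothesis from the theorems of \cite{HMQW,HQWZ} and keep their conclusions. Our last result shows that this is impossible, and that the square root in Theorem \ref{intro-A} is the true order of magnitude.

\begin{theorem}[Theorems \ref{thm-sharp} and \ref{thm-univ}]\label{intro-D}
The following hold.
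\begin{itemize}
\item[(1)] For every $M\geq1$ there is an affine Cayley-Hamilton Hopf algebra with $G=\Gm$ and
$$s=2,\qquad \Sd(e)=2^{4M+1}+2,\qquad \ell-1=2^{2M+2}.$$
In particular, $\ell-1<2\sqrt{s\Sd(e)}$ and $e\notin\VV_\ell$.
\item[(2)] Let $L$ be an affine algebraic group and $Z=Z^{-1}$ a non-empty closed subset of $L$. There is an affine Cayley-Hamilton Hopf algebra with $G=L\times\Gm$ and $\VV_\ell=Z\times\{-1\}$.
\item[(3)] Every non-empty affine variety, possibly reducible, is isomorphic to $\VV_\ell$ for some affine Cayley-Hamilton Hopf algebra with $G$ connected.
\end{itemize}
\end{theorem}

These examples are families of Clifford algebras. The phenomenon $e\notin\VV_\ell$ also occurs for a familiar domain, the De Concini-Kac algebra $\mathcal U_\epsilon(\mathfrak{sl}_3)$ at a cube root of unity (Example \ref{eg-sl3}).

Section \ref{sec-prelim} collects the known results that we use. Theorem \ref{intro-A} is proved in \S\ref{sec-Sd}, and Theorem \ref{intro-B} in \S\ref{sec-chev}. In \S\ref{sec-app} we construct the examples, prove Theorems \ref{intro-C} and \ref{intro-D}, and state what is left open.

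\section{Preliminaries}\label{sec-prelim}

The field $\kk$ is always algebraically closed of characteristic zero. Dimensions and unadorned tensor products are taken over $\kk$, and we use Sweedler's notation without summation signs. Representations of algebraic groups are rational and finite-dimensional. Until the end of \S\ref{sec-chev}, $(H,C,\tr)$ is an affine Cayley-Hamilton Hopf algebra, with the notation of the introduction. The Jacobson radical of $H_g$ is denoted by $J_g$, so that $\Sd(g)=\dim H_g/J_g$.

\subsection{Cayley-Hamilton Hopf algebras and discriminant ideals}
By definition, $C$ is a central Hopf subalgebra of the affine Hopf algebra $H$, and $\tr:H\to C$ is $C$-linear with $\tr(ab)=\tr(ba)$. Moreover, $\tr(1)=n$ is a positive integer, and each $a\in H$ satisfies
\begin{equation}\label{eq-CH}
a^n-c_1(a)a^{n-1}+\cdots+(-1)^nc_n(a)=0,
\end{equation}
where $c_j(a)$ is obtained from $\tr(a),\dots,\tr(a^j)$ by Newton's formulas. Then $C$ is affine and $H$ is a finitely generated $C$-module \cite[Thm. 4.5]{DP}. Conversely, an affine Hopf algebra which is module-finite over a central Hopf subalgebra is projective of constant rank over it, and is Cayley-Hamilton for the Hattori-Stallings trace \cite[Thm. 0.1]{HMQW}.

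The ideal $MD_k$ of $C$ is generated by the elements $\det(\tr(a_ib_j))_{i,j=1}^k$ with $a_i,b_j\in H$. Those with $a_i=b_i$ for all $i$ generate $D_k$.

\begin{lemma}\label{lem-traceform}
For $g\in G$, the bilinear form $(a,b)\mapsto g(\tr(ab))$ on $H_g$ has radical $J_g$.
\end{lemma}
\begin{proof}
The form has rank less than $k$ if and only if $g\in\VV(MD_k)$. By \eqref{eq-BY} its rank is $\Sd(g)$, so its radical $Q$ has the same dimension as $J_g$. Now $Q$ is an ideal, and all positive powers of an element of $Q$ have trace zero at $g$. By \eqref{eq-CH}, $Q$ is nil. Hence $Q\subseteq J_g$.
\end{proof}

\subsection{Fiber algebras}\label{sec-fiber}
We recall some facts from \cite[\S2]{HMQW}. The tensor product of an $H_g$-module and an $H_h$-module is an $H_{gh}$-module. The antipode $S$ is bijective \cite{Sk}, so $W\mapsto W^*$ gives a bijection $\Irr(H_g)\to\Irr(H_{g^{-1}})$. In particular,
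\begin{equation}\label{eq-sym}
\Sd(g^{-1})=\Sd(g).
\end{equation}
The coproduct makes $H_g$ a left and a right $H_e$-comodule algebra. It is a right $H_e$-\textit{Galois object}, meaning that
\begin{equation}\label{eq-galois}
H_g\otimes H_g\to H_g\otimes H_e,\qquad a\otimes b\mapsto ab_{(1)}\otimes b_{(2)},
\end{equation}
is bijective \cite[proof of Prop. 2.1]{HMQW}.

Let $H_{\mathrm{ab}}$ be the largest commutative quotient algebra of $H$. Both $C$ and $H_{\mathrm{ab}}$ are affine commutative Hopf algebras, so they are smooth, and in particular reduced, by Cartier's theorem. Restriction of characters is a homomorphism of algebraic groups $\mSpec H_{\mathrm{ab}}\to G$. Its image is $\II$, and its kernel is the finite group of characters of $H_e$. Thus $\II$ is a closed subgroup, and
\begin{equation}\label{eq-dimI}
\dim\II=\dim\mSpec H_{\mathrm{ab}}=\dim H^+/(H^+)^2.
\end{equation}
If a character $\chi$ of $H$ restricts to $a\in\II$, then the left winding automorphism $x\mapsto\chi(x_{(1)})x_{(2)}$ induces isomorphisms of right $H_e$-comodule algebras
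\begin{equation}\label{eq-wind}
H_{ag}\cong H_g\qquad(g\in G).
\end{equation}

\subsection{Semisimple Hopf algebras}\label{sec-ss}
We use three known theorems about a finite-dimensional Hopf algebra $A$ over $\kk$.
\begin{itemize}
\item[(LR)] $A$ is semisimple if and only if it is cosemisimple, if and only if $S^2=\mathrm{id}$ (Larson-Radford \cite{LR1,LR2}).
\item[(NZ)] $A$ is free as a left and as a right module over each Hopf subalgebra (Nichols-Zoeller \cite{NZ}).
\item[(L)] If $A$ is semisimple, then the Jacobson radical of any finite-dimensional $A$-module algebra is $A$-stable (Linchenko \cite[Thm. 2.1]{Lin}).
\end{itemize}
Passing to $A^{\mathrm{op}}$ shows that (L) holds for right actions as well as for left actions.

Let $T$ be the subalgebra of $H_e^*$ generated by all its semisimple Hopf subalgebras. It is a Hopf subalgebra on which $S^2=\mathrm{id}$, so it is semisimple and cosemisimple by (LR). Thus $R\coloneqq T^*$ is the largest semisimple Hopf quotient of $H_e$, and
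$$s=\dim T=\dim R.$$
By \cite[Prop. 4.2]{AEG}, $H_e$ has the Chevalley property if and only if the coradical $(H_e/J_e)^*$ of $H_e^*$ is a Hopf subalgebra. This coradical contains $T$. So the Chevalley property of $H_e$ is equivalent to $T=(H_e/J_e)^*$, and hence to $s=\Sd(e)$.

\section{The square dimension function of module-finite Hopf algebras}\label{sec-Sd}

In this section we prove Theorem \ref{intro-A}. No assumption is made on $H_e$.

\subsection{Coradicals of the dual fibers}
Each $H_g^*$ is a subcoalgebra of the Hopf algebra $H^\circ$, and
$$H_g^*H_h^*\subseteq H_{gh}^*,\qquad S(H_g^*)\subseteq H_{g^{-1}}^*.$$
Here a product of subspaces means the span of the products of their elements. For a finite-dimensional $H$-module $V$, let $\cf(V)\subseteq H^\circ$ be the span of its matrix coefficients. Then $\cf(V\otimes W)=\cf(V)\cf(W)$, and $\cf(U)\subseteq\cf(V)$ for any quotient $U$ of $V$. Put
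$$K_g\coloneqq(H_g/J_g)^*=\bigoplus_{[W]\in\Irr(H_g)}\cf(W)\subseteq H_g^*.$$
This is a subcoalgebra of dimension $\Sd(g)$. A finite-dimensional $H_g$-module $V$ is completely reducible if and only if $\cf(V)\subseteq K_g$.

The next lemma is the adjunction argument of \cite[Thm. 3.1 (a)]{MWY}, applied to two arbitrary fibers.

\begin{lemma}\label{lem-product}
Let $g,h\in G$, $[U]\in\Irr(H_{gh})$ and $[W]\in\Irr(H_h)$. Then $U$ is a quotient of $V\otimes W$ for some $[V]\in\Irr(H_g)$. Consequently $K_{gh}\subseteq K_gK_h$.
\end{lemma}
\begin{proof}
Choose an irreducible submodule $V$ of the nonzero $H_g$-module $U\otimes W^*$. Then
$$\Hom_H(V\otimes W,U)\cong\Hom_H(V,U\otimes W^*)\neq0.$$
So $U$ is a quotient of $V\otimes W$, and $\cf(U)\subseteq\cf(V)\cf(W)\subseteq K_gK_h$.
\end{proof}

The use of (L) in the following proof is borrowed from \cite[\S3.1]{HMQW}.

\begin{proposition}\label{prop-free}
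For every $g\in G$, one has $TK_g=K_g=K_gT$. Moreover, $K_g$ is a free right $T$-module.
\end{proposition}
\begin{proof}
The two coactions of $H_e$ make $H_g$ a left and a right $T$-module algebra, by
$$t\rightharpoonup a=a_{(1)}t(a_{(2)}),\qquad a\leftharpoonup t=t(a_{(1)})a_{(2)}.$$
Both actions preserve $J_g$ by (L). For $f\in K_g$ and $t\in T$ we have $(ft)(a)=f(t\rightharpoonup a)$ and $(tf)(a)=f(a\leftharpoonup t)$. Hence $ft$ and $tf$ vanish on $J_g$, which proves the first assertion.

Since $K_g$ is a subcoalgebra of $H_g^*$, there is a linear map
$$\Phi:H_{g^{-1}}^*\otimes K_g\to H_e^*\otimes K_g,\qquad x\otimes f\mapsto xf_{(1)}\otimes f_{(2)},$$
with inverse $y\otimes f\mapsto yS(f_{(1)})\otimes f_{(2)}$. Let $T$ act from the right on the source through the second factor, and on the target diagonally. Then $\Phi$ is $T$-linear. By (NZ), $H_e^*$ is free over $T$. The tensor product of a free $T$-module with any $T$-module is free. Therefore
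$$K_g^{\oplus d}\cong T^{\oplus m}$$
for some $m$. Let $\mu$ be the multiplicity of the trivial module in the semisimple $T$-module $K_g$. The trivial module occurs exactly once in $T$, so $m=d\mu$. Comparing the multiplicities of all irreducible $T$-modules now gives $K_g\cong T^{\oplus\mu}$.
\end{proof}

\subsection{Proof of Theorem \ref{intro-A}}
Define $\nu(g)\coloneqq\Sd(g)/s$.

\begin{theorem}\label{thm-submult}
For all $g,h\in G$, $\nu(g)$ is a positive integer, and
\begin{equation}\label{eq-submult}
\Sd(gh)\leq\dim K_gK_h\leq\Sd(g)\Sd(h)/s.
\end{equation}
In particular, $\nu(gh)\leq\nu(g)\nu(h)$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop-free}, $\nu(g)$ is the rank of the free right $T$-module $K_g$, and $K_h$ is a left $T$-module. Multiplication in $H^\circ$ induces a surjection $K_g\otimes_TK_h\to K_gK_h$, whose source has dimension $\nu(g)\Sd(h)$. The first inequality is Lemma \ref{lem-product}.
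\end{proof}

\begin{corollary}\label{cor-level}
Assertions (2) and (3) of Theorem \ref{intro-A} hold.
\end{corollary}
\begin{proof}
If $as<k\leq(a+1)s$, then $\VV_k=\{g\mid\nu(g)\leq a\}$ by \eqref{eq-BY}, as $\nu$ is integer-valued. Together with submultiplicativity, this gives (2).

Next, $\ell-1=s\cdot\min\nu\leq\Sd(e)$. By \eqref{eq-sym},
$$\nu(e)\leq\nu(g)\nu(g^{-1})=\nu(g)^2$$
for every $g$. This gives the lower bound. It also shows that $\min\nu=1$ if and only if $\nu(e)=1$, which is the Chevalley property of $H_e$ by \S\ref{sec-ss}.
\end{proof}

\section{The Chevalley property and the lowest discriminant ideal}\label{sec-chev}

We first restrict the values of $\Sd$ when $H_e$ has the Chevalley property. We then prove two results on the subgroup $\II$, both valid for arbitrary $H_e$, and deduce Theorem \ref{intro-B}.

\subsection{The values of the square dimension function}
We use the positive matrix that appears in \cite[\S3.2]{HMQW}. There its trace is computed; here we compare two of its eigenvectors.

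\begin{proposition}\label{prop-div}
If $H_e$ has the Chevalley property, then $\Sd(e)$ divides $\Sd(g)$ and $\Sd(g)$ divides $d$, for all $g\in G$.
\end{proposition}
\begin{proof}
The first assertion is part of Theorem \ref{thm-submult}, since $s=\Sd(e)$.

Let $A$ be $H_g$ or $H_g/J_g$. In both cases $A$ is a left $R$-comodule algebra, because $J_g\leftharpoonup T\subseteq J_g$. The map
$$A\otimes R\to R\otimes A,\qquad a\otimes r\mapsto a_{(-1)}r\otimes a_{(0)},$$
has inverse $r\otimes a\mapsto a_{(0)}\otimes S^{-1}(a_{(-1)})r$. It identifies $A^{\oplus s}$ with the tensor product $R\otimes A$ of $H$-modules. Thus the classes $[H_g]$ and $[H_g/J_g]$ are eigenvectors of the operator $R\otimes-$ on the Grothendieck group of finite-dimensional $H_g$-modules. Both have positive coordinates in the basis $\Irr(H_g)=\{[W_1],\dots,[W_m]\}$.

Every irreducible $H_e$-module is a summand of $R=H_e/J_e$. So the matrix of this operator has positive entries, by Lemma \ref{lem-product}. By the Frobenius-Perron theorem, its positive eigenvectors are proportional. Comparing dimensions, we get
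$$[H_g]=c\,[H_g/J_g],\qquad c=d/\Sd(g).$$
Let $P_i$ be the projective cover of $W_i$ over $H_g$. The last equality reads
$$\sum_i(\dim W_i)[P_i:W_j]=c\dim W_j\qquad(1\leq j\leq m).$$
So the rational number $c$ is an eigenvalue of an integer matrix, and therefore an integer.
\end{proof}

\subsection{The local structure of discriminant ideals}

\begin{proposition}\label{prop-local}
Let $g\in G$ and $m=\Sd(g)$. Suppose that the trivial module is a direct summand of $W\otimes W^*$ for some $[W]\in\Irr(H_g)$. Then $D_{m+1}$ and the vanishing ideal of the coset $\II g$ have the same localization at $g$.
\end{proposition}
\begin{proof}
Let $B=\kk[\delta]/(\delta^2)$. A nonzero tangent vector to $\operatorname{Spec}(C/D_{m+1})$ at $g$ is a surjective algebra map $\xi:C\to B$ which lifts $g$ and kills $D_{m+1}$. We show that any such $\xi$ is tangent to $\II g$.

\smallskip
\textit{Step 1: $W$ deforms along $\xi$.} The $B$-algebra $A=H/(\Ker\xi)H$ carries the symmetric associative $B$-bilinear form $\langle a,b\rangle=\xi(\tr(ab))$. Choose $a_1,\dots,a_m\in A$ lifting a basis of $H_g/J_g$. Their Gram matrix is invertible over $B$ by Lemma \ref{lem-traceform}. So they are a basis of a free $B$-submodule $F$, and $A=F\oplus F^\perp$.

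For $y\in F^\perp$, the Gram determinant of $a_1,\dots,a_m,y$ is a unit times $\langle y,y\rangle$. It lies in $\xi(D_{m+1})=0$. By polarization the form vanishes on $F^\perp$. Hence $F^\perp$ is the radical of the form, and so it is an ideal.

The algebra $\overline A=A/F^\perp$ is free of rank $m$ over $B$. The image of $F^\perp$ in $H_g$ lies in $J_g$ by Lemma \ref{lem-traceform}, so $\overline A/\delta\overline A=H_g/J_g$ by dimension. Lift a primitive idempotent belonging to $W$ to an idempotent $p\in\overline A$, and set $\widetilde W=\overline Ap$. This is an $H$-module on which $C$ acts through $\xi$. It is projective, hence free, over $B$, and $\widetilde W/\delta\widetilde W\cong W$.

\smallskip
\textit{Step 2: the trivial module deforms along $\xi*g^{-1}$.} The $H$-module $P=\widetilde W\otimes W^*$ is a free $B$-module, the two actions commute, and $C$ acts through the convolution $\xi*g^{-1}:C\to B$. Multiplication by $\delta$ identifies $P/\delta P=W\otimes W^*$ with $\delta P$. Write $W\otimes W^*=\kk u\oplus Q$ as $H$-modules, with $\kk u$ trivial. Let $P'\subseteq P$ be the preimage of $\kk u$, and let $\delta Q\subseteq\delta P$ correspond to $Q$.

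If $\tilde u$ lifts $u$, then $P'/\delta Q$ has the $\kk$-basis $\tilde u,\delta\tilde u$. So it is free of rank one over $B$, and $H$ acts on it by an algebra map
$$\eta:H\to B,\qquad \eta|_C=\xi*g^{-1}.$$
Let $c\in C$ vanish on $\II$. Then every character of $H$ kills $c$, so $c$ maps to zero in the reduced affine algebra $H_{\mathrm{ab}}$. Since $\eta$ factors through $H_{\mathrm{ab}}$, we get $\eta(c)=0$. Thus $\xi*g^{-1}$ is tangent to $\II$ at $e$, and $\xi$ is tangent to $\II g$ at $g$.

\smallskip
\textit{Step 3.} Let $\Lambda$ be the local ring of $C/D_{m+1}$ at $g$. We have shown that its embedding dimension is at most $\dim\II$. By \eqref{eq-wind}, $\II g\subseteq\VV_{m+1}$. So $\Lambda$ surjects onto the local ring of $\II g$ at $g$, which has Krull dimension $\dim\II$. It follows that $\Lambda$ is regular of dimension $\dim\II$. In particular $\Lambda$ is a domain, and the surjection is an isomorphism.
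\end{proof}

\begin{remark}\label{rmk-local}
The hypothesis always holds for $g=e$ and $W=\kk$. So, for arbitrary $H_e$, the subgroup $\II$ is open and closed in $\{g\mid\Sd(g)\leq\Sd(e)\}$.
\end{remark}

\subsection{Observability of the winding orbit}
A closed subgroup $N$ of an affine algebraic group $G$ is called \textit{observable} if it is the stabilizer of a vector in some representation of $G$. This holds if and only if $G/N$ is quasi-affine \cite{BHM}.

We need the following result of Meir \cite[\S3]{Meir}. The structures of a right $H_e$-Galois object on the vector space $\kk^d$ form an affine variety $\mathcal Y$. Its coordinates are the structure constants of the multiplication, the coaction and the inverse of the Galois map. The $\mathrm{GL}_d$-orbits in $\mathcal Y$ are the isomorphism classes of Galois objects, and all of them are closed. Consequently, finitely many invariants $f_1,\dots,f_q\in\OO(\mathcal Y)^{\mathrm{GL}_d}$ separate the isomorphism classes.

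\begin{proposition}\label{prop-obs}
Every subgroup $N$ of $G$ which contains $\II$ as a subgroup of finite index is observable.
\end{proposition}
\begin{proof}
The coaction $H\to H\otimes H_e$ is $C$-linear. The associated Galois map $H\otimes_CH\to H\otimes H_e$ is a map of finitely generated projective $C$-modules. It is bijective on each fiber by \eqref{eq-galois}, so it is an isomorphism.

Thus a basis of $H$ over an affine open set $\Omega\subseteq G$ defines a morphism $\Omega\to\mathcal Y$, sending $g$ to a point that represents $H_g$. The pullbacks of the $f_j$ do not depend on the basis. So they glue to an element $\varphi\in C^{\oplus q}$, and $\varphi(g)=\varphi(h)$ if and only if $H_g\cong H_h$ as right $H_e$-comodule algebras.

By \eqref{eq-wind}, $\varphi(ag)=\varphi(g)$ for all $a\in\II$ and $g\in G$. Conversely, if $\varphi(a)=\varphi(e)$, then $H_a\cong H_e$ has a $1$-dimensional module, so $a\in\II$. Hence $\II$ is the stabilizer of $\varphi$ under left translation. The translates of $\varphi$ span a finite-dimensional representation $U$ of $G$.

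The orbit $N\cdot\varphi$ is finite. Let $\kk u_0$ be a trivial representation, and consider
$$\pi=\prod_{u\in N\cdot\varphi}(u+u_0)$$
in the appropriate symmetric power of $U\oplus\kk u_0$. By unique factorization, $g$ fixes $\pi$ if and only if $g$ preserves the set $N\cdot\varphi$. This holds for $g\in N$, and it forces $g\in N\II=N$. So $N$ is the stabilizer of $\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{intro-B}}
Part (1) is Proposition \ref{prop-div}. The rest is contained in the next theorem.

\begin{theorem}\label{thm-Hopfideal}
Suppose that $H_e$ has the Chevalley property. Then $\VV_\ell$ is an observable subgroup of $G$ of dimension $\dim H^+/(H^+)^2$, in which $\II$ has finite index. Both $D_\ell$ and $MD_\ell$ are equal to the vanishing ideal of $\VV_\ell$. In particular, they are Hopf ideals and do not depend on $\tr$.
\end{theorem}
\begin{proof}
Here $\ell=s+1$ and $\VV_\ell=\{g\mid\nu(g)=1\}$. This closed set is a subgroup containing $\II$, by Theorem \ref{thm-submult}, \eqref{eq-sym} and \eqref{eq-wind}.

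Let $g\in\VV_\ell$. By Lemma \ref{lem-product} and \eqref{eq-submult}, $K_gK_{g^{-1}}$ contains $K_e$ and has dimension at most $s$. So $K_gK_{g^{-1}}=K_e$. Hence $W\otimes W^*$ is completely reducible for every $[W]\in\Irr(H_g)$, as was first shown in \cite[Thm. 0.3]{HMQW}. The image of the coevaluation map is then a trivial direct summand.

Thus Proposition \ref{prop-local} applies at every point of $\VV_\ell$. It shows that all localizations of $C/D_\ell$ at maximal ideals are reduced, so $D_\ell$ is the vanishing ideal of $\VV_\ell$. By \eqref{eq-BY}, $D_\ell\subseteq MD_\ell\subseteq\sqrt{D_\ell}=D_\ell$. The proposition also shows that each coset $\II g$ in $\VV_\ell$ is open in $\VV_\ell$, so there are finitely many of them. The remaining claims follow from \eqref{eq-dimI} and Proposition \ref{prop-obs}.
\end{proof}

\section{Applications and sharpness}\label{sec-app}

We now construct Hopf algebras with prescribed square dimension functions, and use them to prove Theorems \ref{intro-C} and \ref{intro-D}.

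\subsection{Families of Clifford algebras}
Let $\widehat G$ be an affine algebraic group and $U$ a representation of $\widehat G$, given in a basis by a matrix $\rho=(\rho_{ij})$ of regular functions. We view elements $b\in S^2U$ as symmetric matrices, so that $g\cdot b=\rho(g)b\rho(g)^{\mathsf T}$.

\begin{definition}
A \textit{rank function} on $\widehat G$ is a function of the form $r(g)=\rank(g\cdot b-b)$, for some representation $U$ and some $b\in S^2U$.
\end{definition}

Taking block diagonal matrices shows that a sum of rank functions is a rank function.

The fiber algebras below are Clifford algebras. Their role as Galois and bi-Galois objects over the Nichols Hopf algebras $E(n)$ is well known, see \cite{PvO,BC}. We assemble them over an arbitrary algebraic group.

\begin{proposition}\label{prop-cliff}
Let $r$ be a rank function on $\widehat G$, and let $\Gamma$ be a finite normal subgroup of $\widehat G$. There is an affine Cayley-Hamilton Hopf algebra $(H,\OO(\widehat G/\Gamma),\tr)$ with
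\begin{equation}\label{eq-cliff}
\Sd(g\Gamma)=\sum_{\gamma\in\Gamma}2^{\,r(g\gamma)+1}\qquad(g\in\widehat G).
\end{equation}
Its identity fiber algebra has $\kk[\mathbb Z/2]$ as a Hopf quotient, and is basic if $\Gamma$ is trivial.
\end{proposition}
\begin{proof}
Let $r$ come from $(U,b)$, and put $n=\dim U$. The entries $c_{ij}\in\OO(\widehat G)$ of the symmetric matrix $c(g)=g\cdot b-b$ satisfy $\varepsilon(c_{ij})=0$. From $c(gh)=c(g)+g\cdot c(h)$ we get
\begin{equation}\label{eq-cocycle}
\Delta(c_{ij})=c_{ij}\otimes1+\sum_{k,l}\rho_{ik}\rho_{jl}\otimes c_{kl},\qquad
S(c_{ij})=-\sum_{k,l}S(\rho_{ik})S(\rho_{jl})c_{kl}.
\end{equation}
Let $H$ be the algebra over the commutative ring $\OO(\widehat G)$ with generators $\sigma,x_1,\dots,x_n$ and relations
$$\sigma^2=1,\qquad\sigma x_i+x_i\sigma=0,\qquad x_ix_j+x_jx_i=c_{ij}.$$
It is a Clifford algebra on $n+1$ generators, so it is free of rank $2^{n+1}$ over the central subalgebra $\OO(\widehat G)$. Extend the Hopf structure of $\OO(\widehat G)$ by
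\begin{gather*}
\Delta(\sigma)=\sigma\otimes\sigma,\qquad\varepsilon(\sigma)=1,\qquad S(\sigma)=\sigma,\\
\Delta(x_i)=x_i\otimes1+\sum_k\sigma\rho_{ik}\otimes x_k,\qquad\varepsilon(x_i)=0,\qquad S(x_i)=-\sum_k\sigma S(\rho_{ik})x_k.
\end{gather*}
The relations involving $\sigma$ are clearly respected. Since $\sigma$ anticommutes with each $x_i$,
\begin{align*}
\Delta(x_i)\Delta(x_j)+\Delta(x_j)\Delta(x_i)&=c_{ij}\otimes1+\sum_{k,l}\rho_{ik}\rho_{jl}\otimes c_{kl},\\
S(x_i)S(x_j)+S(x_j)S(x_i)&=-\sum_{k,l}S(\rho_{ik})S(\rho_{jl})c_{kl}.
\end{align*}
By \eqref{eq-cocycle}, $\Delta$ and $\varepsilon$ are well-defined algebra maps, and $S$ is a well-defined anti-homomorphism. The Hopf algebra axioms hold on the generators, because $\Delta(\rho_{ik})=\sum_l\rho_{il}\otimes\rho_{lk}$, $\varepsilon(\rho_{ik})=\delta_{ik}$, and $(S(\rho_{ik}))$ is the inverse matrix of $\rho$. So $H$ is an affine Hopf algebra.

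The fiber of $H$ at $g\in\widehat G$ is the Clifford algebra of a quadratic form of rank $r(g)+1$. The radical of this form generates a nilpotent ideal. The quotient is the Clifford algebra of a nondegenerate form, which is semisimple of dimension $2^{r(g)+1}$. For $g=e$ it is $\kk[\sigma]\cong\kk\times\kk$.

Now let $C=\OO(\widehat G/\Gamma)\subseteq\OO(\widehat G)$. This is a central Hopf subalgebra over which $H$ is module-finite. So $(H,C)$ is Cayley-Hamilton for the Hattori-Stallings trace. The irreducible modules lying over $g\Gamma$ are those lying over one of the points $g\gamma\in\widehat G$, which proves \eqref{eq-cliff}. Finally, sending each $x_i$ to $0$ and each $f\in\OO(\widehat G)$ to $f(e)$ defines a Hopf surjection $H\to\kk[\sigma]$, and it factors through the identity fiber algebra.
\end{proof}

\subsection{Proof of Theorem \ref{intro-C}}

\begin{theorem}\label{thm-class}
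Conditions (i), (ii) and (iii) of Theorem \ref{intro-C} are equivalent.
\end{theorem}
\begin{proof}
A basic Hopf algebra has the Chevalley property, so (ii) implies (i). By Theorem \ref{thm-Hopfideal}, (i) implies (iii).

Assume (iii), and let $N$ be the stabilizer of a vector $v$ in a representation $U$. Let $\kk u_0$ be a trivial representation, and take $b=vu_0\in S^2(U\oplus\kk u_0)$. Then $g\cdot b-b=(gv-v)u_0$ has rank $0$ for $g\in N$, and rank $2$ otherwise. Apply Proposition \ref{prop-cliff} with $\widehat G=G$ and $\Gamma$ trivial. The identity fiber algebra is basic, and $\Sd$ equals $2$ on $N$ and $8$ elsewhere. Hence $\VV_\ell=N$.
\end{proof}

\subsection{Proof of Theorem \ref{intro-D}}
Fix a square root $\ii$ of $-1$. We use two rank functions on $\Gm$.

The cyclic shift of the coordinates of $\kk^4$ has the eigenvalues $\ii^j$, $0\leq j\leq3$. Let $t\in\Gm$ act on the $\ii^j$-eigenline by $t^j$, so that $\ii$ acts as the shift. The matrix $b=\operatorname{diag}(1,1,0,0)$ gives a rank function $r_0$ with
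$$r_0(1)=0,\qquad r_0(\ii)=r_0(-\ii)=2,\qquad r_0(-1)=4.$$
Next, the character $t\mapsto t^2$ and $b=(1)$ give a rank function $r_1$. It equals $0$ if $t^4=1$, and $1$ otherwise. For $M\geq1$, the rank function $\theta_M\coloneqq Mr_0+4Mr_1$ therefore satisfies
\begin{equation}\label{eq-theta}
\theta_M(1)=0,\quad\theta_M(\pm\ii)=2M,\quad\theta_M(-1)=4M,\quad\theta_M(t)\geq4M\ \text{ if }t^4\neq1.
\end{equation}
We identify $\Gm/\{\pm1\}$ with $\Gm$ by $t\mapsto t^2$.

\begin{theorem}\label{thm-sharp}
The Cayley-Hamilton Hopf algebra attached to $\widehat G=\Gm$, $\Gamma=\{\pm1\}$ and $r=\theta_M$ has
$$s=2,\qquad\Sd(e)=2^{4M+1}+2,\qquad\ell-1=2^{2M+2},\qquad\VV_\ell=\{-1\}.$$
\end{theorem}
\begin{proof}
By \eqref{eq-cliff} and \eqref{eq-theta}, $\Sd(1)=2+2^{4M+1}$ and $\Sd(-1)=2^{2M+2}$, while $\Sd\geq2^{4M+2}$ elsewhere. So the minimum is attained only at $-1$. By Theorem \ref{thm-submult}, $s$ divides $\gcd(\Sd(1),\Sd(-1))=2$. By Proposition \ref{prop-cliff}, $s\geq2$.
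\end{proof}

In these examples $(\ell-1)^2=4s\Sd(e)-16$, with $s$ fixed and $\Sd(e)$ unbounded. So no inequality $\ell-1\geq\kappa\Sd(e)^\alpha$ with constants $\kappa>0$ and $\alpha>1/2$ holds in general.

\begin{theorem}\label{thm-univ}
Let $Z=Z^{-1}$ be a non-empty closed subset of an affine algebraic group $L$. There is an affine Cayley-Hamilton Hopf algebra with $G=L\times\Gm$ and $\VV_\ell=Z\times\{-1\}$. Consequently, every non-empty affine variety occurs as $\VV_\ell$ with $G$ connected.
\end{theorem}
\begin{proof}
Write finitely many equations of $Z$ as matrix coefficients $x\mapsto\lambda_j(xv_j)$, with $v_j$ in a representation $U_j$ of $L$ and $\lambda_j\in U_j^*$. Put $U=\bigoplus_jU_j$, $v=(v_j)_j$ and $U'=\bigoplus_j\Ker\lambda_j$. Then
$$Z=\{x\in L\mid xv\in U'\}.$$
Let $L$ act trivially on the vector space $E=\kk\oplus U'$. Define $X,X'\in\Hom(E,U)$ by $X(\alpha,u)=u$ and $X'(\alpha,u)=\alpha v$. The image of $xX'-X$ is $U'+\kk xv$. So, with $m=\dim U'$,
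$$f(x)\coloneqq\rank(xX'-X)=\begin{cases}m,&x\in Z,\\ m+1,&x\notin Z.\end{cases}$$
Put $P=U\oplus E^*$. The map
$$\Hom(E,U)\to S^2P,\qquad A\mapsto\begin{pmatrix}0&A\\A^{\mathsf T}&0\end{pmatrix},$$
is linear and $L$-equivariant, and it doubles ranks. Let $b$ and $b'$ be the images of $X$ and $X'$.

Let $t\in\Gm$ act on $\kk^2$ by fixing $(1,1)$ and multiplying $(1,-1)$ by $t^2$. Then $\widehat G=L\times\Gm$ acts on $P\otimes\kk^2=P\oplus P$, and $t=\pm\ii$ interchanges the two summands. Let $r_2$ be the rank function of the block diagonal matrix $b\oplus b'$. Since $Z=Z^{-1}$,
$$r_2(x,\pm\ii)=\rank(x\cdot b'-b)+\rank(x\cdot b-b')=2f(x)+2f(x^{-1})=4f(x).$$

Take $M=2m+3$, $r(x,t)=r_2(x,t)+\theta_M(t)$ and $\Gamma=\{(e,\pm1)\}$ in Proposition \ref{prop-cliff}. On $G=\widehat G/\Gamma=L\times\Gm$ we obtain
$$\Sd(x,-1)=2^{4f(x)+2M+2}\leq2^{4M}.$$
If $t^2\neq-1$, then at least one of $\theta_M(t)$, $\theta_M(-t)$ is at least $4M$, so $\Sd(x,t^2)>2^{4M}$. Hence $\Sd$ is minimal exactly at the points $(x,-1)$ with $f(x)=m$. That is, $\VV_\ell=Z\times\{-1\}$.

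Finally, let $Y\subseteq\kk^n$ be a non-empty closed set. Take the connected group $L=\kk^n\rtimes\Gm$, where $\Gm$ acts by scaling, and $Z=Y\times\{-1\}$. Every element of $Z$ is an involution, so $Z=Z^{-1}$, and $\VV_\ell\cong Y$.
\end{proof}

Assuming that $H$ is a domain does not restore the conclusion $e\in\VV_\ell$.

\begin{example}\label{eg-sl3}
Let $\kk=\mathbb C$, and let $\epsilon$ be a primitive cube root of unity. Let $H=\mathcal U_\epsilon(\mathfrak{sl}_3)$ be the De Concini-Kac algebra, with generators $\mathsf E_i,\mathsf F_i,\mathsf K_i^{\pm1}$ for $i=1,2$. It is a domain, and it is module-finite over the central Hopf subalgebra $Z_0$ generated by the $\mathsf K_i^{\pm3}$ and the cubes of the root vectors \cite[Ch. III.6]{BG}. Conjugation by the group-like element $z=\mathsf K_1\mathsf K_2^{-1}$ multiplies each $\mathsf E_i$ and $\mathsf F_i$ by $\epsilon^{\pm3}=1$. So $C=Z_0[z^{\pm1}]$ is also a central Hopf subalgebra.

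The irreducible modules of the small quantum group $H/Z_0^+H$ are the highest weight modules $L(a,b)$ with $0\leq a,b\leq2$. They satisfy
$$\dim L(a,b)\leq\tfrac12(a+1)(b+1)(a+b+2),$$
with equality for the Steinberg module $L(2,2)$, see \cite[\S11.2]{CP}. The element $z$ acts on $L(a,b)$ by $\epsilon^{a-b}$. Let $g\in\mSpec C$ be the central character of $L(1,0)$. The irreducible $H_g$-modules are $L(1,0)$, $L(0,2)$ and $L(2,1)$, whereas $L(2,2)$ is an $H_e$-module. Thus
$$\Sd(g)\leq3^2+6^2+15^2=270<27^2\leq\Sd(e),$$
and $e\notin\VV_\ell$.
\end{example}

Two points are not settled here. Theorems \ref{intro-A} and \ref{thm-sharp} determine the optimal exponent in the lower bound for $\ell-1$, but they leave a factor of $2$ in the constant. Also, Theorem \ref{thm-univ} enlarges the group. It does not list the possible sets $\VV_\ell$ inside a fixed $G$, where \eqref{eq-sym} and Remark \ref{rmk-local} impose restrictions.

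\begin{que}
The limit inferior of $(\ell-1)/\sqrt{s\Sd(e)}$, taken over all affine Cayley-Hamilton Hopf algebras as $\Sd(e)/s\to\infty$, lies between $1$ and $2$. What is its value? Which subsets of a given group $G$ occur as $\VV_\ell$ when $H_e$ is arbitrary?
\end{que}

\end{document}
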